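\documentclass{elsart}

\usepackage{amsmath,amssymb}
\usepackage{tikz}
\begin{document}

\begin{frontmatter}

\title{A Tiling Bound on the Number of Inherent Structures of Hard Discs and Spheres up to Close Packing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The configurational entropy of a hard particle system counts its collectively jammed packings and is generally expected to fall to zero as their density approaches that of the crystal. We prove that it does not. We construct a set of tiles in which, asymptotically, one particle in six can occupy either of two positions, and show that every combination of these choices is collectively jammed, in the same periodic cell and at the same density. This gives a configurational entropy of at least $(\ln 2)/6$ per particle at every packing fraction between $0.7902$ and $\pi/\sqrt{12}$ for identical discs, and between $0.6334$ and $\pi/\sqrt{18}$ for identical spheres. The packings have no rattlers or vacancies, and jamming is established with explicit contact forces. For discs, it follows that the configurational entropy is discontinuous at close packing.
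\end{abstract}

\end{frontmatter}

\section{Introduction}
\label{sec:intro}

The inherent structure formalism of Stillinger and Weber~\cite{SW} organizes the configurations of a liquid around its mechanically stable states. The logarithm of the number of these states is the configurational entropy, whose decrease is associated with the slowing down of a supercooled liquid~\cite{AG}. For hard particles, the stable states are the collectively jammed packings, in which no set of particles can move while the container is held fixed~\cite{TS}. The number of such packings of $N$ particles at packing fraction $\phi$ is written
\begin{equation}
\Omega=\exp[Ns_c(\phi)+o(N)],
\label{eq:sc}
\end{equation}
and a zero of $s_c$ below the close packing density $\phi_{cp}$ would mark an ideal glass. To be definite, we count non-congruent packings in a periodic cell, and take $s_c(\phi)$ to be the largest value of $\limsup N^{-1}\ln\Omega$ along sequences of growing cells, at density $\phi$, whose shape tends to a square or a cube.

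Exact enumerations are available for discs in narrow channels~\cite{BS,AB2}, where $s_c$ vanishes at the highest density. In the bulk, numerical estimates~\cite{Speedy,Xu} suggest a roughly parabolic $s_c$, whose zero has to be found by extrapolation. Donev, Stillinger and Torquato~\cite{DST} gave numerical evidence that, for a binary disc mixture, the zero is only reached at the phase separated crystal. For identical particles, exponentially large jammed families can be made by removing particles from a crystal~\cite{SST,tunnel}, or by filling selected sites of a crystal with different numbers of particles~\cite{swap}. Each such defect costs a fixed volume, so the entropy of these families tends to zero as $\phi\to\phi_{cp}$. The stacking variants of close packed spheres cost no volume, but their number is only $\exp[O(N^{1/3})]$. Nearly crystalline systems with many jammed states have been found in simulations when a small polydispersity is added~\cite{Charb}. We know of no lower bound on $s_c$ for identical particles that stays away from zero near $\phi_{cp}$.

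Stillinger~\cite{Still} argued for exponential growth by dividing the system into independent subvolumes. Ashwin and Bowles~\cite{AB} pointed out that collective unjamming motions can invalidate this step, and proposed building packings from tiles that are tested for jamming at every order. Assuming a finite set of tiles, they bounded $\Omega$ in terms of the number of tile incompatibilities. These numbers were not determined for any bulk system, which left both exponential and subexponential growth possible. The aim of this work is to give a bulk tile set for which the jamming test can be carried out at all orders, and to obtain from it a lower bound that is uniform in the density. Let
\begin{equation}
\begin{aligned}
\phi_-&=\frac{3\pi}{5+4\sqrt3}=0.7901\ldots, &\phi_{cp}&=\frac{\pi}{\sqrt{12}} &&(d=2),\\
\phi_-&=\frac{\pi}{\sqrt2\,(2+5/\sqrt{11})}=0.6333\ldots,\quad &\phi_{cp}&=\frac{\pi}{\sqrt{18}} &&(d=3).
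\end{aligned}
\label{eq:range}
\end{equation}

{\bf Theorem.} {\it Consider identical particles of unit diameter in $d=2$ or $3$ dimensions, and fix $\phi_-<\phi<\phi_{cp}$.

(i) There is a sequence of periodic cells with $N\to\infty$, tending in shape to a square or a cube, each of which holds at least $2^{N/6-o(N)}$ non-congruent, collectively jammed packings of density exactly $\phi$. These have no rattlers and remain jammed when the cell is replaced by any multiple of itself. Hence
\begin{equation}
s_c(\phi)\ \geq\ \frac{\ln 2}{6}=0.1155\ldots
\label{eq:main}
\end{equation}

(ii) The same number of collectively jammed packings is obtained, with densities tending to $\phi$, in exactly square cells for $d=2$, and in rectangular $L\times L\times M$ cells with $|L-M|\leq 1/2$ for $d=3$.}

Section~\ref{sec:tiles} describes the tiles, and Section~\ref{sec:jam} proves that every planar tiling made from them is jammed. Section~\ref{sec:3d} extends this to spheres. The packings are counted in Section~\ref{sec:bound}, which completes the proof, and the result is discussed in Section~\ref{sec:disc}.

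\section{Tiles and tile compatibility}
\label{sec:tiles}

Discs and spheres can be treated with one planar pattern, which is the packing itself when $d=2$ and its projection when $d=3$. Set $\eta=\sqrt3/2$ for discs and $\eta=1/\sqrt2$ for spheres, so that $\lambda=\eta^2+1/4$ equals $1$ or $3/4$. We define
\begin{equation}
a=(1,0),\qquad f=(-\tfrac12,\eta),\qquad b=(\cos\theta,\sin\theta),
\end{equation}
and let $g$ be the vector $a+f$ rotated through $\theta$. The vectors $a$ and $b$ have length $1$, while $f$, $a+f$, $g$ and $g-b$ have length $\sqrt\lambda$. Positions and forces will be written in the oblique basis, $[i,j]=ia+jf$. We parametrize the angle by $\tan\theta=2\eta k/(2-k)$ with $0<k<1/2$. This corresponds to $0<\theta<\theta_0$, where $\tan\theta_0=2\eta/3$ and $\theta_0\leq\pi/6$. With
\begin{equation}
t=1/k>2,\qquad x=\lambda k<\tfrac12,\qquad \Delta=1-k+\lambda k^2,
\end{equation}
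we have $1-k<\Delta<1$ and
\begin{equation}
\sqrt\Delta\,b=[1,k],\qquad \sqrt\Delta\,g=[1-x,1],\qquad \sqrt\Delta\,(g-b)=[-x,1-k].
\end{equation}

The pattern consists of rows, each of which is a chain of steps $a$ and $b$. A {\it plain row} is made of a triple $u_0$, $u_1=u_0+a$, $u_2=u_0+2a$ and its translates by the multiples of $e_1=2a+b$. Successive plain rows are joined in one of three ways.

A {\it tier} (Fig.~\ref{fig:tier}) joins a plain row to its translate by $e_2=2f-a$, and contains one further row between the two. It is a sequence of tiles, spaced by $e_1$, each carrying the eight particles
\begin{equation}
[0,-1],\ [1,-1],\ [2,-1];\qquad [0,0],\ [1,0];\qquad [-1,1],\ [0,1],\ [1,1].
\end{equation}
The first and last three are triples of the two plain rows. Between $[1,0]$ and the particle $[0,0]+e_1$ of the next tile we place one more particle, which we call a {\it switch}. It sits either {\it down}, at $[2,0]$, or {\it up}, at $[1,0]+b=[-1,0]+e_1$. For a given tile, let $U=1$ if the switch on its left is up and $D=1$ if the switch on its right is down, with $U$ and $D$ zero otherwise. The tile then contains $[-1,0]$ if $U=1$ and $[2,0]$ if $D=1$. Any two of its particles that differ by $a$, $f$ or $a+f$ are in contact, and adjacent tiles are linked by one $b$ contact in each row. There are thus four tiles, and the only compatibility rule is that neighbours agree on the state of the switch between them. The inversion $[i,j]\mapsto[1-i,-j]$ maps the set of tiles to itself and exchanges $U$ and $D$.

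\begin{figure}[t]
\centering
\begin{tikzpicture}[x={(1.1cm,0cm)},y={(-0.55cm,0.953cm)}]
\foreach \p/\q in {0/0,3.137/0.395,6.274/0.790}{
 \begin{scope}[shift={(\p,\q)}]
  \fill[gray!25] (0,-1)--(1,-1)--(1,1)--(0,1)--cycle;
  \draw (0,-1)--(2,-1) (0,0)--(1,0) (-1,1)--(1,1) (0,-1)--(0,1)
        (1,-1)--(1,1) (0,-1)--(1,0) (0,0)--(1,1);
  \foreach \i/\j in {0/-1,1/-1,2/-1,0/0,1/0,-1/1,0/1,1/1}{\fill (\i,\j) circle (1.8pt);}
 \end{scope}}
\draw (1,0)--(2,0)--(1,-1) (2,0)--(2,-1);
\draw (6.274,0.790)--(5.274,0.790)--(6.274,1.790) (5.274,0.790)--(5.274,1.790);
\draw[very thick] (2,0)--(3.137,0.395) (2,-1)--(3.137,-0.605) (1,1)--(2.137,1.395)
 (4.137,0.395)--(5.274,0.790) (5.137,-0.605)--(6.274,-0.210) (4.137,1.395)--(5.274,1.790);
\fill (2,0) circle (3.2pt); \fill (5.274,0.790) circle (3.2pt);
\draw (2.137,0.395) circle (3.2pt); \draw (5.137,0.395) circle (3.2pt);
\node[below] at (0,-1) {$u_0$}; \node[below] at (1,-1) {$u_1$}; \node[below] at (2,-1) {$u_2$};
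\node[left] at (0,0) {$[0,0]$};
\end{tikzpicture}
\caption{Centres and contacts in three tiles of a tier, for discs with $\theta=20^\circ$. The cores are shaded and the $b$ contacts are drawn thick. The left switch is down and the right switch is up. Open circles show their alternative positions.}
\label{fig:tier}
\end{figure}

A {\it seam} joins a plain row to its translate by $g$. Each particle touches its translate, and each $u_0$ of the lower row also touches the particle at $u_0+g-b$ in the upper row. We call the latter contact a {\it brace}.

A {\it free strip} joins a plain row to its translate by $\tilde g$ and has no braces. Here $\tilde g$ is the vector of length $\sqrt\lambda$ in the direction $[2/(5+\mu),1]$, where $0\leq\mu<1$ is a parameter. Since $2/(5+\mu)<1-x$, this direction lies between those of $f$ and $g$.

One period of the pattern consists, from bottom to top, of $n\geq1$ tiers, then either a seam ({\it type I}) or a free strip ({\it type II}), and finally a seam. The periodic cell is spanned by
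\begin{equation}
me_1\qquad\text{and}\qquad e_3=ne_2+g_*+g+re_1,
\label{eq:cell}
\end{equation}
where $g_*=g$ for type I, $g_*=\tilde g$ for type II, and $m\geq1$ and $r$ are integers. We number the rows upward, with row $0$ at the bottom of the first tier. The cell holds $2n+2$ rows of $3m$ particles and $mn$ switches, whose states are arbitrary. The switches lie in odd rows, and every even row is a plain row that borders a tier.

It remains to exclude overlaps. We claim that, {\it for any states of the switches, two points in adjacent rows are at least $\sqrt\lambda$ apart, and any other two points are at least $1$ apart.} Turn the axes through $\theta/2$ and write $c=\cos(\theta/2)$, $s=\sin(\theta/2)$. Then $a=(c,-s)$, $b=(c,s)$, $f=(-\xi,\zeta)$ and $g=(\xi,\zeta)$, where
\begin{equation}
\xi=c/2-\eta s\in(0,\tfrac12),\qquad \zeta=\eta c+s/2,\qquad \zeta c-\xi s=\eta .
\end{equation}
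The points of adjacent rows can be matched, in order, by the steps $f$, $f+b-a$, $g$ or $\tilde g$. Each of these has length at least $\sqrt\lambda$, first component at most $\xi$ in magnitude, and second component at least $\zeta$. Two points that are $J$ rows apart are joined by $J$ such steps and some number $I$ of steps in one direction along a row, so their separation $(X,Y)$ obeys
\begin{equation}
|X|\geq Ic-J\xi,\qquad |Y|\geq J\zeta-Is .
\label{eq:sep}
\end{equation}
If $J\leq1$ and $I\geq2$, then $|X|>1$ because $c>0.96$. The cases $I+J=1$ are immediate. If $I=J=1$, the distance is at least $|(c-\xi,\zeta-s)|=|a+f|=\sqrt\lambda$. Finally, if $J\geq2$ and $|X|\leq1$, then $I\leq(1+J\xi)/c$ and $|Y|\geq(J\eta-s)/c\geq\sqrt2-s>1$. This proves the claim. In particular, the pattern is a disc packing when $d=2$.

Packings of triangles and rhombi with two sets of edge directions were studied by Connelly and Dickinson~\cite{CD}, and a line of $b$ contacts resembles the line slips of cylindrical packings~\cite{slip}. In the present pattern these lines have kinks, and each switch moves a kink by one row. The two positions of a switch are analogous to the two positions of a defect in a narrow channel~\cite{BS}.

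\section{Collective jamming of the tilings}
\label{sec:jam}

Call a periodic set of velocities $v$ {\it admissible} if
\begin{equation}
(q-p)\cdot(v_q-v_p)\geq0
\label{eq:adm}
\end{equation}
for every contact between centres $p$ and $q$. A packing whose admissible velocities are all uniform translations is collectively jammed. Indeed, suppose it were a limit of packings in the same cell, with diameter at least $1$, that are not translates of it. Their displacements, with the mean removed and scaled to unit norm, would have a limit point that is admissible, nonzero and of zero mean, which is impossible. Such a packing is therefore a strict local maximum of the density, up to translation, and has no rattlers.

We now show that, {\it for both values of $\eta$ and any states of the switches, every admissible velocity field of the planar pattern is a translation.} We use the standard method of Roth and Whiteley~\cite{RW,CD}. The first step is to find strictly positive contact forces that balance on every particle. The second is to show that the framework is rigid when its contacts keep their lengths.

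\subsection{Contact forces}

A contact from $p$ to $q$ with listed direction ${\bf d}$ and strength $\omega$ exerts the force $\omega{\bf d}$ on $q$ and $-\omega{\bf d}$ on $p$. We choose the strengths in each tier, seam and free strip separately, so that the net force vanishes on all interior particles, and equals $-W_i$ on each $u_i$ of the lower plain row and $+W_i$ on each $u_i$ of the upper one, where
\begin{equation}
W_0=W_2=[1,\,7+\mu],\qquad W_1=[6,\,6+2\mu].
\label{eq:W}
\end{equation}
These loads do not depend on the switches, and they cancel when the pieces are stacked. A contact within a plain row receives the sum of the strengths assigned to it from the two sides. For type I we may take $\mu=0$.

\begin{table}[t]
\centering
\caption{Contact strengths in a tile. The remaining ones follow by the inversion $[i,j]\mapsto[1-i,-j]$, with $U$ and $D$ exchanged.}
\label{tab:forces}
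\begin{tabular}{lll}
\hline
contact & direction & strength\\
\hline
$[0,-1]$ to $[1,-1]$ & $[1,0]$ & $(7+\mu)t-7+2D$\\
$[1,-1]$ to $[2,-1]$ & $[1,0]$ & $(7+\mu)t-1-2D$\\
$[2,-1]$ to $[2,-1]+b$ & $[1,k]$ & $(7+\mu)t-2D$\\
$[0,-1]$ to $[0,0]$ & $[0,1]$ & $8+2\mu-2k+2D-2(1-k)U$\\
$[0,-1]$ to $[1,0]$ & $[1,1]$ & $6+2U-2D$\\
$[1,-1]$ to $[1,0]$ & $[0,1]$ & $6+2\mu-4D$\\
$[0,0]$ to $[1,0]$ & $[1,0]$ & $4t-4-2U-2D$\\
$[1,0]$ to $[2,0]$, if $D=1$ & $[1,0]$ & $4t-2$\\
$[1,-1]$ to $[2,0]$, if $D=1$ & $[1,1]$ & $4$\\
$[2,-1]$ to $[2,0]$, if $D=1$ & $[0,1]$ & $2k$\\
$b$ contact of a switch & $[1,k]$ & $4t+2$\\
\hline
\end{tabular}
\end{table}

Table~\ref{tab:forces} gives the strengths for a tier. Since $t>2$, all of them are positive, and those in the plain rows exceed $7$. The $b$ contact arriving at $[0,-1]$ belongs to the tile on the left, for which $D$ equals our $1-U$. Using $tk=1$, the net forces are
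\begin{align*}
[2,0]:\quad &(4t-2)[1,0]+4[1,1]+2k[0,1]-(4t+2)[1,k]=0,\\[2pt]
[1,0]:\quad &(4t-4-2U-2D)[1,0]+(6+2U-2D)[1,1]\\
&+(6+2\mu-4D)[0,1]-\{8+2\mu-2k+2U-2(1-k)D\}[0,1]\\
&-D(4t-2)[1,0]-(1-D)(4t+2)[1,k]=0,\\[2pt]
[0,-1]:\quad &\{(7+\mu)t-2+2U\}[1,k]-\{(7+\mu)t-7+2D\}[1,0]\\
&-(6+2U-2D)[1,1]\\
&-\{8+2\mu-2k+2D-2(1-k)U\}[0,1]=-W_0,\\[2pt]
[1,-1]:\quad &(4D-6)[1,0]-(6+2\mu-4D)[0,1]-4D[1,1]=-W_1,\\[2pt]
[2,-1]:\quad &\{(7+\mu)t-1-2D\}[1,0]-\{(7+\mu)t-2D\}[1,k]\\
&-2kD[0,1]=-W_2 .
\end{align*}
The other particles of the tile are the images of these under the inversion, which reverses all forces, so they also carry the required loads.

Seams and free strips can be treated together. Let $[y,1]$ be the direction of the contacts between translates, and let $E$ be the strength of a brace, whose direction is $[-x,1-k]$. We take
\begin{equation}
\begin{aligned}
y&=1-x, & E&=\{(20+4\mu)(1-x)-8\}/\Delta &&\text{(seam)},\\
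y&=2/(5+\mu),\quad & E&=0 &&\text{(free strip)}.
\end{aligned}
\end{equation}
In both cases
\begin{equation}
(20+4\mu)y-8=E\{(1-k)y+x\}.
\label{eq:E}
\end{equation}
The contacts between translates are given strength $C$ at $u_0$ and $u_2$, and $6+2\mu$ at $u_1$. The $b$ contacts of both rows, with direction $[1,k]$, are given strength $S$. In the lower row, $u_0u_1$ and $u_1u_2$ have strengths $h_1$ and $h_2$, and in the upper row these two are exchanged. Here
\begin{equation}
\begin{aligned}
C&=7+\mu-\tfrac12E(1-k),\qquad & S&=\tfrac12E(1-k)t,\\
h_1&=S-Cy+Ex+1, & h_2&=S+Cy-1 .
\end{aligned}
\end{equation}
The net forces on the lower row are
\begin{align*}
u_0:\quad &S[1,k]-h_1[1,0]-C[y,1]-E[-x,1-k]=-W_0,\\
u_1:\quad &(h_1-h_2)[1,0]-(6+2\mu)[y,1]=-W_1,\\
u_2:\quad &h_2[1,0]-S[1,k]-C[y,1]=-W_2,
\end{align*}
where the second line uses Eq.~(\ref{eq:E}). The upper row again follows by inversion.

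In a seam, $x<1/2$ gives $E>0$, and $\Delta>1-k$ gives $E(1-k)<12+4\mu$, so $C>1-\mu>0$. Also $S>E/2$. The equation for $u_1$ allows us to write
\begin{equation}
2h_{1}=2S+Ex-6x+2\mu(1-x),\qquad 2h_{2}=2S+Ex+6x-2\mu(1-x).
\end{equation}
Because $\Delta<1$, we have $2S+Ex>E(1+x)>(12-20x)(1+x)+2\mu(1-x)$. For $0<x<1/2$ it follows that
\begin{equation}
2h_1>12-14x-20x^2>0,\qquad 2h_2>12-2x-20x^2>6 .
\end{equation}
All strengths in a seam are therefore positive. In a free strip, $C>0$, $S=0$ and $h_2=-h_1=(9+\mu)/(5+\mu)<2$. The negative value $h_1$ is added to a strength greater than $7$ from the tier below, or to the strength $h_2>3$ from the seam above. The $b$ contacts receive positive strengths from the same two neighbours.

Every contact of the stacked pattern thus has a positive total strength, and every particle is in equilibrium. Summing over a cell gives $\sum\omega\,{\bf d}\cdot(v_q-v_p)=0$ for any periodic $v$. If $v$ is admissible, no term is negative, so Eq.~(\ref{eq:adm}) holds with equality at every contact.

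\subsection{Rigidity}

A contact that keeps its length turns at some angular rate. The three sides of a triangle of contacts have the same rate, as do opposite sides of a parallelogram. This is the usual argument for braced grids~\cite{BC}.

The six particles $[i,j]$ with $i=0,1$ and $j=-1,0,1$ form a chain of four triangles. We call this the {\it core} of the tile, and it moves as a rigid body. A down switch and the particle $[2,-1]$ below it are attached to the core on their left by two more triangles. The parallelogram spanned by $f$ and $b$ at $[2,-1]$ then shows that the cores on the two sides of the switch turn at the same rate. By inversion, this also holds for an up switch. All cores of a tier therefore have a common rate $\gamma_a$.

The rigid motions of adjacent cores now differ by a constant vector, and the $b$ contact of the switch forces this vector to be perpendicular to $b$. Hence the motion of a core, extended to $[2,-1]$, preserves both the $a$ contact and the $b$ contact of that particle. These two contacts determine its velocity, so $[2,-1]$ moves with the core whatever the state of the switch. The same is true of $[-1,1]$. Each tile consequently moves as a rigid body, and all the $a$ contacts of a tier turn at the rate $\gamma_a$.

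In a seam, consecutive $g$ contacts are opposite sides of parallelograms and have a common rate $\gamma_b$. Each $b$ contact in either of its rows forms a triangle with a $g$ contact and a brace, so it has this rate too.

Row $0$ has a seam below it and a tier above it. Periodicity along $me_1$ requires $m(2\gamma_aa+\gamma_bb)=0$, so $\gamma_a=\gamma_b=0$. After subtracting a translation, row $0$ is at rest. Each tile of the first tier contains a triple of this row, so the tier is at rest, and by induction so are all $n$ tiers. Row $-1$ is at rest because $\gamma_b=0$. Rows $-1,\ldots,2n$ make up a full period, and the claim is proved.

For type I, the argument also applies to velocities that are only periodic in a multiple of the cell. The forces are unchanged. A seam with one row at rest has $\gamma_b=0$, so its other row is at rest, and the induction continues through all the periods.

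\section{Packings of spheres in three dimensions}
\label{sec:3d}

Take $\eta=1/\sqrt2$ and add a third coordinate $z$ with integer period $M$. Over each point of an even row we place spheres at all half-integer heights. At each integer height we place a copy of the odd rows, {\it choosing the states of the switches independently at each height}. At $\theta=0$, type I is the face-centred cubic crystal.

Spheres belonging to adjacent rows differ in height by at least $1/2$, and their projections are at least $\sqrt3/2$ apart by Section~\ref{sec:tiles}. Any other two spheres are at least $1$ apart in projection or in height. There are therefore no overlaps. A planar contact within a row gives a contact between spheres at equal heights. A planar contact between rows gives two {\it slanted} contacts, from a sphere at integer height $z$ to the spheres at $z\pm1/2$.

Consider an admissible velocity field, with planar part $v(p,z)$ and vertical part $w(p,z)$. Over a point $p$ that is not a switch, the spheres form a straight, closed chain of contacts. Along it $w$ cannot decrease, so $w(p,z)=w(p)$. For $p$ in an odd row and $q$ in an even row, the two slanted contacts give
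\begin{equation}
(q-p)\cdot\{v(q,z\pm\tfrac12)-v(p,z)\}\pm\tfrac12\{w(q)-w(p,z)\}\geq0 .
\label{eq:slant}
\end{equation}
Fix an integer $z$ and take the planar pattern whose switches have the states chosen at that height. Assign the velocity $v(p,z)$ to points of odd rows, and the mean of $v(q,z\pm1/2)$ to points of even rows. This planar field is admissible. For contacts between rows this follows by averaging the two inequalities~(\ref{eq:slant}), and for contacts within even rows by averaging over the two heights. By Section~\ref{sec:jam}, the field is a constant $c_z$. Every inequality that entered an average is then an equality.

Let $\delta(q,z)=v(q,z+\frac12)-v(q,z-\frac12)$. Subtracting the two equalities~(\ref{eq:slant}) gives
\begin{equation}
(q-p)\cdot\delta(q,z)=w(p,z)-w(q).
\label{eq:delta}
\end{equation}
If $p$ is not a switch, the right-hand side is independent of $z$ and the left-hand side sums to zero over a period, so both vanish. Similarly, $(q-q')\cdot\{\delta(q,z)-\delta(q',z)\}=0$ for contacts within an even row. In the lower row of a tier, the contacts along $f$ and $a+f$ give $\delta=0$ at $[0,-1]$. Those along $f$ and $a$ then give $\delta=0$ at $[1,-1]$, and those along $a$ and $b$ give $\delta=0$ at $[2,-1]$. The upper row follows by inversion. As every even row borders a tier, $\delta$ vanishes everywhere. Thus $v(q,z\pm\frac12)=c_z$, which implies that $c_z$ is independent of $z$ and that $v$ is uniform.

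Eq.~(\ref{eq:delta}) now shows that $w$ is the same at both ends of every slanted contact, including those of the switches. The slanted contacts of a core join its two middle particles to $u_0$ and $u_1$ in the row below, and to $u_1$ and $u_2$ in the row above. Seams and free strips join each $u_i$ to its translate. Hence $w$ is constant on each triple, and on each sequence of tiles stacked above one another. The braces of a seam join neighbouring sequences, so $w$ is uniform as well.

The sphere packing is therefore collectively jammed for every choice of its $mnM$ switches. For type I the proof applies without change to any multiple of the cell.

\section{Bounds on enumeration}
\label{sec:bound}

The cell contains $N=6m(n+1)$ discs or $N=6m(n+1)M$ spheres, and in both cases $nN/(6n+6)$ of them are switches. Different states of the switches give different sets of centres. An isometry of the periodic cell is determined by its linear part, for which there are at most $48$ choices, and by the point that it sends to a given $u_0$ of row $0$. If it maps one of our packings to another, this point is one of the $N$ centres. At most $48N$ of the packings can therefore be congruent to one another, and
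\begin{equation}
\Omega\ \geq\ \frac{2^{\,nN/(6n+6)}}{48N}.
\label{eq:count}
\end{equation}
The right-hand side is $2^{N/6-o(N)}$ as $n\to\infty$. It does not depend on $\theta$.

All these packings have the same density. With $V_2=\pi/4$ and $V_3=\pi/6$, and writing $\wedge$ for the planar cross product, this is
\begin{equation}
\phi_n(\theta)=\frac{6(n+1)V_d}{nA(\theta)+e_1\wedge(g_*+g)},
\end{equation}
where
\begin{equation}
A(\theta)=e_1\wedge e_2=4\eta+2\eta\cos\theta+2\sin\theta .
\end{equation}
As $n\to\infty$, $\phi_n$ converges uniformly to $6V_d/A(\theta)$. This decreases strictly from $\phi_{cp}=V_d/\eta$ at $\theta=0$ to the value $\phi_-$ of Eq.~(\ref{eq:range}) at $\theta=\theta_0$.

For part (i) of the theorem we use type I, for which $\phi_n(0)=\phi_{cp}$ exactly. Given $\phi_-<\phi<\phi_{cp}$ and any large $n$, continuity provides $\theta\in(0,\theta_0)$ with $\phi_n(\theta)=\phi$. Choose $r$ so that the component of $e_3$ along $e_1$ is at most $|e_1|/2$ in magnitude. Let $m$ be the integer nearest to $nA/|e_1|^2$, and $M$ the integer nearest to $m|e_1|$. The edges of the cell then differ by bounded vectors from those of a square or cube whose side grows in proportion to $n$. Eq.~(\ref{eq:count}) now proves part (i).

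For part (ii) we use type II and treat planar vectors as complex numbers. By Eq.~(\ref{eq:cell}), the planar cell is a square if
\begin{equation}
\tau_n(\theta,\mu)\equiv\frac{ne_2+\tilde g+g}{e_1}=-r+im .
\end{equation}
Since $\mathrm{Im}\,\tau_n>0$, we only need $\tau_n$ to be a Gaussian integer. Put $H(\theta)=e_2/(2+e^{i\theta})$. The argument of $H'(\theta)$ has derivative $3/(5+4\cos\theta)>0$, so $H'(\theta_*)$ has irrational slope for a dense set of $\theta_*\in(0,\theta_0)$. Fix such a value. Uniformly for bounded $\sigma$,
\begin{equation}
\tau_n(\theta_*+\sigma/n,\mu)=nH(\theta_*)+H'(\theta_*)\{\sigma+F(\mu)\}+O(1/n),
\label{eq:tau}
\end{equation}
where $F=(\tilde g+g)/(e_1H')$ is evaluated at $\theta_*$. As $\mu$ varies, $F$ traces an arc of a circle. We can therefore choose $\mu_1,\mu_2\in[0,1)$ and a closed interval $K$ of positive length that lies strictly between $\mathrm{Im}\,F(\mu_1)$ and $\mathrm{Im}\,F(\mu_2)$.

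A line of irrational slope is dense modulo the Gaussian integers. By compactness, there is an $R$ such that every translate of the rectangle $H'(\theta_*)\{\sigma+i\beta:|\sigma|\leq R,\ \beta\in K\}$ contains a Gaussian integer. Let $G_n$ be one in the translate by $nH(\theta_*)$. Consider $(\tau_n-G_n)/H'(\theta_*)$ for $|\sigma|\leq R+\max|F|+1$ and $\mu$ between $\mu_1$ and $\mu_2$. For large $n$, Eq.~(\ref{eq:tau}) shows that its real part has opposite signs on the two edges of constant $\sigma$, and its imaginary part has opposite signs on the two edges of constant $\mu$. A continuous map of a rectangle with this property has a zero, by the Poincar\'e--Miranda theorem~\cite{Kulpa}.

We thus obtain an exactly square cell, of side $L=m|e_1|$, for every large $n$, with density tending to $6V_d/A(\theta_*)$. For spheres we take $M$ to be the integer nearest to $L$. These limiting densities are dense in $(\phi_-,\phi_{cp})$, so a diagonal sequence reaches any prescribed $\phi$. This completes the proof of the theorem.

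\section{Discussion}
\label{sec:disc}

We set out to count inherent structures of a bulk system with tiles whose collective jamming can be verified at every order. This is possible for the tiles of Section~\ref{sec:tiles} because a tier transmits the same loads, Eq.~(\ref{eq:W}), whatever the states of its switches. In the language of Ref.~\cite{AB}, no incompatibility arises beyond the rule that neighbouring tiles agree on their common switch. The subexponential case left open there is excluded at every density in the range~(\ref{eq:range}). This range contains the usual random packing densities, about $0.84$ for discs and $0.64$ for spheres, and all higher densities short of the crystal.

The main difference from earlier constructions appears near close packing. Removing a fraction $\epsilon=1-\phi/\phi_{cp}$ of the sites of a crystal gives an entropy per particle of at most $-\{\epsilon\ln\epsilon+(1-\epsilon)\ln(1-\epsilon)\}/(1-\epsilon)$, even if every arrangement of the vacancies is jammed. This is already less than $(\ln2)/6$ at $\epsilon=0.02$, and it tends to zero with $\epsilon$. A switch costs a volume of order $\theta$, so the number of switches can be kept fixed while the excess volume is removed. At $\phi=\phi_{cp}$ itself, every Voronoi cell of a periodic disc packing must be a regular hexagon~\cite{FT}. The centres then form a lattice that contains the period lattice with index $N$, and there are at most $N^2$ of these. For discs we therefore have
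\begin{equation}
\liminf_{\phi\uparrow\phi_{cp}}s_c(\phi)\geq\frac{\ln2}{6},\qquad s_c(\phi_{cp})=0 .
\end{equation}
In neither dimension can $s_c$ be represented by a curve that falls continuously to zero at or below close packing.

The result has several limits. The packings are highly ordered, so they do not decide whether the amorphous basins sampled by a supercooled liquid become subexponential in number. They are collectively jammed but not strictly jammed~\cite{TS}, since a cell that is allowed to deform can shrink by reducing $\theta$. The theorem concerns chosen sequences of periodic cells, rather than every $N$ or containers with hard walls, and we do not claim that the constant $(\ln2)/6$ is optimal.

The barriers between the packings also become small near the crystal. The estimates~(\ref{eq:sep}) remain valid while a switch slides along the segment between its two positions, and its distances to its two neighbours in the row stay at least $\cos(\theta/2)$. Reducing all diameters by this factor therefore connects the packings to one another. Since $\phi_{cp}-\phi$ is proportional to $\theta$ for small $\theta$, the required decrease in density is only of order $(\phi_{cp}-\phi)^2$. There is consequently no conflict with free energy measurements that find almost no configurational entropy in the crystal at finite pressure~\cite{DST}. Near close packing, the number of jammed states and the number of thermally distinct states are different quantities, and Eq.~(\ref{eq:main}) shows that the first remains exponentially large.

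\begin{thebibliography}{99}
\bibitem{SW} F. H. Stillinger and T. A. Weber, Phys. Rev. A 25 (1982) 978.
\bibitem{AG} G. Adam and J. H. Gibbs, J. Chem. Phys. 43 (1965) 139.
\bibitem{TS} S. Torquato and F. H. Stillinger, J. Phys. Chem. B 105 (2001) 11849.
\bibitem{BS} R. K. Bowles and I. Saika-Voivod, Phys. Rev. E 73 (2006) 011503.
\bibitem{AB2} S. S. Ashwin and R. K. Bowles, Phys. Rev. Lett. 102 (2009) 235701.
\bibitem{Speedy} R. J. Speedy, J. Chem. Phys. 110 (1999) 4559.
\bibitem{Xu} N. Xu, J. Blawzdziewicz and C. S. O'Hern, Phys. Rev. E 71 (2005) 061306.
\bibitem{DST} A. Donev, F. H. Stillinger and S. Torquato, Phys. Rev. Lett. 96 (2006) 225502; J. Chem. Phys. 127 (2007) 124509.
\bibitem{SST} F. H. Stillinger, H. Sakai and S. Torquato, Phys. Rev. E 67 (2003) 031107.
\bibitem{tunnel} S. Torquato and F. H. Stillinger, J. Appl. Phys. 102 (2007) 093511.
\bibitem{swap} {\it Defects in overconstrained crystals make strictly jammed saturated packings of identical spheres nonhyperuniform}, arXiv:2612.32237 (2026).
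\bibitem{Charb} P. Charbonneau, E. I. Corwin, L. Fu, G. Tsekenis and M. van der Naald, Phys. Rev. E 99 (2019) 020901.
\bibitem{Still} F. H. Stillinger, Phys. Rev. E 59 (1999) 48.
\bibitem{AB} S. S. Ashwin and R. K. Bowles, {\it A tiling approach to counting inherent structures in hard potential systems}, arXiv:0903.1874 (2009).
\bibitem{CD} R. Connelly and W. Dickinson, Phil. Trans. R. Soc. A 372 (2014) 20120039.
\bibitem{slip} A. Mughal, H. K. Chan and D. Weaire, Phys. Rev. Lett. 106 (2011) 115704.
\bibitem{RW} B. Roth and W. Whiteley, Trans. Amer. Math. Soc. 265 (1981) 419.
\bibitem{BC} E. D. Bolker and H. Crapo, SIAM J. Appl. Math. 36 (1979) 473.
\bibitem{Kulpa} W. Kulpa, Amer. Math. Monthly 104 (1997) 545.
\bibitem{FT} L. Fejes T\'oth, {\it Lagerungen in der Ebene, auf der Kugel und im Raum}, Springer, Berlin, 1953.
\end{thebibliography}

\end{document}
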